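\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Ultracold Fermi gases filling a species-selective\\
optical trap to the rim:\\
a route below the hole-heating limit of sympathetic cooling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Species-selective optical traps cure the mismatch of heat capacities that
hampers the sympathetic cooling of fermions by bosons. The attainable
degeneracy is then set by the holes that lost atoms leave in the Fermi sea.
In terms of the ratio $\delta$ of the loss rate to the fermion-boson
collision rate, the known limits are $T/T_\mathrm{F}\propto\delta^{1/3}$ for
a thermalized gas and $T/T_\mathrm{F}\propto\delta^{0.44}$ for a
noninteracting one. We show that both can be overcome by letting the fermions
fill a focused Gaussian beam up to its rim, inside a uniform condensate. The
wings of the beam then act as a heat exchanger. Within the standard kinetic
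model we prove that the entropy per atom around the focus is held at
$O(\delta^{2/3})$ whatever the rate of collisions among the fermions, and at
$O(\delta\ln(1/\delta))$ if these collisions are absent. For a thermalized
gas we also find the lowest temperature that any trap can sustain with a given
fraction of the atoms at high density. It scales as $\delta^{2/3}$, and we
determine the sharp prefactor.
\end{abstract}

\section{Introduction}

The range of many-body physics accessible with atomic Fermi gases depends on
how little entropy they can be made to hold. Weak-coupling superfluidity and
the more fragile forms of pairing require temperatures $T$ well below the
Fermi temperature $T_\mathrm{F}$. One of the main tools for approaching this
regime is sympathetic cooling by a Bose gas \cite{REVIEW}.

Onofrio and Presilla proposed to improve this technique with a bichromatic
optical trap that confines the fermions more tightly than the bosons
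\cite{OP1,OP2}. Independent confinement of two species has since been obtained
with tune-out light \cite{LEBLANC} and used to exchange entropy between them
\cite{CATANI}. A recent experiment along these lines has reported
$T/T_\mathrm{F}\simeq0.024$ \cite{KARPOV}. Once the heat capacity of the
coolant is sufficient, another obstacle takes over. Each lost fermion leaves a
hole in the Fermi sea and heats the gas \cite{TIMMERMANS}, while the Pauli
principle forbids most of the collisions that could remove this heat
\cite{CBC,ISL,COTE}.

In this paper we show that selective trapping can also relieve this second
limitation, provided that the trap is used far outside its harmonic region.
Hole heating comes from the places where the Fermi gas is dense. The cooling
power of a condensate is instead proportional to the volume of the degenerate
cloud, regardless of the fermion density. A Gaussian beam filled to its rim has
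an arbitrarily large volume and a bounded heat load. At fixed loss and
collision rates, this changes the exponent of the cooling limit.

The material is arranged as follows. Section 2 reviews the known limits.
Section 3 describes the trap and the kinetic model. In Section 4 we treat a
thermalized Fermi gas and optimize over all traps. In Section 5 we drop the
assumption of thermal equilibrium, state the main bounds, and comment on the
experimental requirements. The conclusions are followed by an Appendix that
completes the proofs.

\section{Status of the limits to sympathetic cooling of Fermi gases}

For harmonic traps with frequencies $\omega_\mathrm{f}$ and
$\omega_\mathrm{b}$, the degeneracy was related in \cite{OP2} to the heat
capacities of the two species by
\begin{equation}
T/T_\mathrm{F}\simeq0.35\,(\omega_\mathrm{b}/\omega_\mathrm{f})^{3/2}
(C_\mathrm{b}/C_\mathrm{f})^{1/2},
\label{OP}
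\end{equation}
and the cooling sequence studied there gave access to
$T/T_\mathrm{F}\gtrsim3\times10^{-2}$. Equation (\ref{OP}) suggests that any
degeneracy is available if the bosons are confined weakly enough. Carr and
Castin showed moreover that a condensate remains an efficient coolant even for
$C_\mathrm{b}\ll C_\mathrm{f}$ \cite{CC}. The limit that survives is due to
losses, and is governed by
\begin{equation}
\delta=\Gamma/\gamma,\qquad\gamma=n_\mathrm{b}\sigma v_\mathrm{F}.
\end{equation}
Here $\Gamma$ is the one-body loss rate of the fermions, $n_\mathrm{b}$ the
boson density, $\sigma$ the interspecies cross section, and $v_\mathrm{F}$ the
Fermi velocity.

Carr, Bourdel, and Castin \cite{CBC} analyzed a Fermi gas in a box, cooled by
an ideal condensate at zero temperature from which the excited bosons are
removed. For a thermal distribution and equal masses they obtained
\begin{equation}
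T/T_\mathrm{F}=\left[\frac{2\delta}{15\zeta(3)}\right]^{1/3}.
\label{CBC}
\end{equation}
Without collisions among the fermions the distribution is not thermal. Defining
$T$ through the energy, they found numerically a power law with exponent
$0.44$. Idziaszek, Santos, and Lewenstein \cite{ISL} recovered the cube-root law
in harmonic traps, and noted that the cooling power does not depend on the
number of fermions. Hole heating in bichromatic harmonic traps was studied in
\cite{COTE}. These laws are compared with ours in Table 1.

\begin{table}[h]
\begin{center}
\begin{tabular}{llll}
\hline\hline
Fermion collisions & Quantity & Earlier limit & This work\\
\hline
fast & $T/T_\mathrm{F}$ & $\delta^{1/3}$ \cite{CBC,ISL} & $\delta^{2/3}$\\
arbitrary & entropy per atom & -- & $O(\delta^{2/3})$\\
absent & entropy per atom & -- & $O(\delta\ln(1/\delta))$\\
absent & $T/T_\mathrm{F}$ from the energy & $\delta^{0.44}$ \cite{CBC}
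& $O(\delta^{1/2})$\\
\hline\hline
\end{tabular}
\end{center}
\caption{Loss-induced limits to sympathetic cooling. The last column refers to
the dense core of the cloud. For a degenerate thermal gas the entropy per atom
is proportional to $T/T_\mathrm{F}$.}
\end{table}

The idea of surrounding a dense core with dilute fermions is not new. It
underlies the dimple scheme of Viverit \textit{et al.} \cite{VIVERIT} and the
entropy redistribution schemes of Bernier \textit{et al.} \cite{BERNIER} and of
Ho and Zhou \cite{HO1}. Ho and Zhou also proposed to transfer the entropy of
compressed fermions to a condensate \cite{HO2}. The closest work is that of
Allman, Sabharwal, and Wright \cite{ALLMAN}, who showed that a halo slows down
hole heating by acting as a heat sink and a particle reservoir. A passive halo
stores the heat and eventually warms up. We use the halo to pass the heat
continuously to the coolant, and determine the limit that results.

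\section{Two-color traps filled to the rim}

The first color is a single Gaussian beam, attractive for the fermions and set
at a tune-out wavelength of the bosons \cite{LEBLANC,KARPOV}. The fermions feel
the potential $-U_0u(\mathbf r)$, with
\begin{equation}
u(\mathbf r)=\frac{1}{1+z^2/z_\mathrm{R}^2}
\exp\left[-\frac{2(x^2+y^2)}{w^2(1+z^2/z_\mathrm{R}^2)}\right],
\end{equation}
where $w$ is the waist and $z_\mathrm{R}$ the Rayleigh range. The second color
is repulsive for both species and forms a steep wall on the surface
$u=u_\mathrm{c}\ll1$. Gravity is assumed to be compensated, so that the
condensate fills this container uniformly.

We choose the number of fermions so that their Fermi level coincides with the
potential far from the beam. The Fermi energy at the focus is then
$E_\mathrm{F}=k_\mathrm{B}T_\mathrm{F}=U_0$, and we call $n_\mathrm{F}$ the
corresponding density per spin state. From now on energies are measured in units
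of $E_\mathrm{F}$, densities in units of $n_\mathrm{F}$, and volumes in units of
$\pi w^2z_\mathrm{R}$. The ground state has density $n=u^{3/2}$. Integrating
first over the transverse plane, and setting $Z=(1/u_\mathrm{c}-1)^{1/2}$, we
find the volume of the container, the number of atoms, and the integral that
will fix the heat load:
\begin{align}
v(u_\mathrm{c})&=\tfrac29Z^3+\tfrac43(Z-\arctan Z)
\simeq\tfrac29u_\mathrm{c}^{-3/2},\label{vol}\\
\int u^{3/2}\mathrm d^3r&=\tfrac23\left[\operatorname{arcsinh}Z
-u_\mathrm{c}^{3/2}(Z+Z^3/3)\right]\simeq\tfrac13\ln(1/u_\mathrm{c}),
\label{num}\\
\int u^{5/2}\mathrm d^3r&=\tfrac25-O(u_\mathrm{c}).\label{load}
\end{align}
As the wall recedes the volume grows as a power, the number of atoms grows only
logarithmically, and the last integral stays bounded. We call \emph{core} the
region $u\ge1/2$. It contains 23\% of the atoms for $u_\mathrm{c}=0.05$ and 15\%
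for $u_\mathrm{c}=0.01$.

For the coolant we adopt the model of \cite{CBC}: an undepleted ideal condensate
at zero temperature, whose excited atoms are removed at once. A fermion of
kinetic energy $\epsilon$ collides at the rate $\gamma\sqrt\epsilon$. Its final
energy $\epsilon'$ is uniformly distributed over $[(1-\xi)\epsilon,\epsilon]$,
where $\xi=4m_\mathrm{f}m_\mathrm{b}/(m_\mathrm{f}+m_\mathrm{b})^2\le1$. The
density of states per unit volume is $\frac32\sqrt\epsilon$. The number of
collisions per unit time and volume is therefore
\begin{equation}
\frac{3\gamma}{2\xi}\,f(\epsilon)[1-f(\epsilon')]\,
\mathrm d\epsilon\,\mathrm d\epsilon',
\qquad(1-\xi)\epsilon<\epsilon'<\epsilon,
\label{kernel}
\end{equation}
where $f$ is the occupation number. This is the collision term of \cite{CBC},
with $\gamma$ in the role of their $\gamma_\mathrm{coll}$.

In the trap we use the usual ergodic approximation \cite{LUITEN,ISL}, in which
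$f$ depends only on the total energy $E=\epsilon-u>-1$. The number of states
below $E$, the density of states, and the classically allowed volume are
\begin{equation}
\mathcal N(E)=\int(E+u)_+^{3/2}\mathrm d^3r,\qquad g=\mathcal N',\qquad
\mathcal V(E)=v(\max\{-E,u_\mathrm{c}\}),
\end{equation}
where $a_+=\max\{a,0\}$. To keep the trap full while atoms are lost, the beam
power is lowered as $U_0\propto\exp(-2\Gamma t/3)$. Then $n_\mathrm{F}$ decays
like the atom number, and
\begin{equation}
\int gf\,\mathrm dE=\mathcal N(0)
\label{fill}
\end{equation}
at all times. During the ramp each atom conserves the adiabatic invariant
$n_\mathrm{F}\mathcal N(E)$, so that $\dot E=\Gamma\mathcal N/g$. Together with
the losses, this drift contributes $-\Gamma\partial_E(\mathcal Nf)$ to
$g\,\partial_tf$. For any function $\varphi(E)$ the kinetic equation thus reads
\begin{equation}
\frac{\mathrm d}{\mathrm dt}\int g\varphi f\,\mathrm dE
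=\Gamma\int\mathcal N\varphi'f\,\mathrm dE-\gamma(t)D_\varphi
+\int\varphi\,\mathcal C[f]\,\mathrm dE,
\label{kin}
\end{equation}
\begin{equation}
D_\varphi=\frac{3}{2\xi}\iint_{E>E'}
\mathcal V\Big(E-\frac{E-E'}{\xi}\Big)[\varphi(E)-\varphi(E')]\,
f(E)[1-f(E')]\,\mathrm dE\,\mathrm dE'.
\label{D}
\end{equation}
The factor $\mathcal V$ is the volume in which the constraint in
(\ref{kernel}) is satisfied, and vanishes when its argument is below $-1$. The
rate $\gamma(t)=\gamma\exp(-\Gamma t/3)$ follows the Fermi velocity, and
$\delta$ refers to its initial value. The term $\mathcal C$ describes collisions
among the fermions, as in a balanced mixture of two spin states. We require only
that it conserve number and energy and preserve $0\le f\le1$.

\section{Sympathetic cooling of a thermalized Fermi gas}

Suppose first that $\mathcal C$ maintains a Fermi-Dirac distribution at the
temperature $\theta=T/T_\mathrm{F}$. The trap is arbitrary for the moment. By
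(\ref{kernel}), the condensate extracts the power density
\begin{equation}
\mathcal P=\frac{3\gamma}{2\xi}\int_0^\infty\mathrm d\epsilon
\int_{(1-\xi)\epsilon}^\epsilon\mathrm d\epsilon'\,
(\epsilon-\epsilon')f(\epsilon)[1-f(\epsilon')].
\label{P}
\end{equation}
Losses change the number $N$ and the energy $\mathcal E$ at the rates
$-\Gamma N$ and $-\Gamma\mathcal E$, while slow deformations of the trap conserve
the entropy $S$ (in units of $k_\mathrm{B}$). Hence
$\theta\dot S=\Gamma(\mu N-\mathcal E)-\int\mathcal P\,\mathrm d^3r$, with $\mu$
the chemical potential. Since $\theta S+\mu N-\mathcal E$ is the integral of the
pressure $p$,
\begin{equation}
N\theta\,\frac{\mathrm d}{\mathrm dt}\frac SN
=\int(\Gamma p-\mathcal P)\,\mathrm d^3r.
\label{balance}
\end{equation}
We call a temperature \emph{sustainable} if the right-hand side is not positive.
This excludes the transient gain from an adiabatic deformation \cite{VIVERIT},
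which is followed by heating.

Extending the integral in (\ref{P}) to all real $\epsilon>\epsilon'$ gives
\begin{equation}
\mathcal P\le\frac{3\gamma}{2\xi}\int_0^\infty
\frac{\omega^2\,\mathrm d\omega}{\exp(\omega/\theta)-1}
=\frac{3\zeta(3)}{\xi}\,\gamma\theta^3.
\label{Pmax}
\end{equation}
This value is approached wherever the local Fermi energy is much larger than
$\theta/\xi$, and it does not depend on the density. In the same limit
$p=\frac25n^{5/3}$. A cloud that is degenerate throughout is therefore stationary
at
\begin{equation}
\theta^3=\frac{2\xi\delta}{15\zeta(3)}\,\langle n^{5/3}\rangle,
\label{general}
\end{equation}
where the average is over its volume. In a box $\langle n^{5/3}\rangle=1$ and we
recover (\ref{CBC}). In a harmonic trap $\langle n^{5/3}\rangle=15\pi/256$, and
the cube-root law persists even for a uniform condensate, that is, for
$\omega_\mathrm{b}/\omega_\mathrm{f}\to0$ in (\ref{OP}). For the filled beam,
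(\ref{vol}) and (\ref{load}) give instead
\begin{equation}
\theta\simeq\left[\frac{4\xi\delta}{75\zeta(3)\,v(u_\mathrm{c})}\right]^{1/3}
\simeq0.58\,(\xi\delta)^{1/3}u_\mathrm{c}^{1/2},
\qquad\theta/\xi\ll u_\mathrm{c}\ll1.
\label{beam}
\end{equation}
The wall can be moved out until $u_\mathrm{c}=K\theta$, with a fixed
$K\gg1/\xi$. Then $\theta\simeq0.34\,K(\xi\delta)^{2/3}$, and the exponent has
doubled.

No trap gives a better exponent. By scaling, the power extracted per atom is
\begin{equation}
\mathcal P/n=R(a)\,\gamma\,\theta^{3/2},
\end{equation}
where $a$ is the ratio of the local chemical potential to the temperature, and
$R$ is the value of $\mathcal P/(n\gamma)$ at $\theta=1$. The function $R$ is
continuous. It tends to $2\xi/\sqrt\pi$ in the Boltzmann limit $a\to-\infty$, and
by (\ref{Pmax}) it vanishes for $a\to\infty$. Thus $\Lambda=\sup_aR(a)$ is finite
and depends only on $\xi$.

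Consider any potential and any boson density profile not exceeding
$n_\mathrm{b}$. Let $T_\mathrm{F}$ be such that a fraction $q$ of the atoms,
$0<q<1$, lies at densities $n\ge1$. For each of these atoms $p/n\ge2/5$, and
$\mathcal P/n$ is bounded by (\ref{Pmax}). For the others $p\ge0$ and
$\mathcal P/n\le\Lambda\gamma\theta^{3/2}$. By (\ref{balance}), every sustainable
temperature satisfies
\begin{equation}
\frac25\,q\,\delta\le(1-q)\Lambda\,\theta^{3/2}
+\frac{3\zeta(3)}{\xi}\,q\,\theta^3.
\label{lower}
\end{equation}

This bound is asymptotically attained by a potential with two flat levels. Keep
a fraction $q$ of the atoms in an inner box at $n=1$ and the rest in an outer box
at fixed $a$, by adjusting the two volumes and the height of the step. The entropy
per atom is then an increasing function of $\theta$ alone. The heat load per atom
is $\Gamma[\frac25q+O(\theta)]$, and the cooling power per atom is at least
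$(1-q)R(a)\gamma\theta^{3/2}$. For small $\delta$, the temperature therefore falls
from any $\theta\le1$ until the two balance. Letting $R(a)$ approach $\Lambda$, we
conclude that the optimum over all traps is
\begin{equation}
\left(\frac{T}{T_\mathrm{F}}\right)_{\min}=[1+o(1)]
\left[\frac{2}{5\Lambda}\,\frac{q}{1-q}\,\delta\right]^{2/3}
\qquad(\delta\to0).
\label{optimum}
\end{equation}
Table 2 shows the size of the gain.

\begin{table}[h]
\begin{center}
\begin{tabular}{lcc}
\hline\hline
Trap & $\delta=10^{-3}$ & $\delta=10^{-4}$\\
\hline
Box, Eq. (\ref{CBC}) & 0.048 & 0.022\\
Box without fermion collisions, fit of \cite{CBC} & 0.033 & 0.012\\
Harmonic, Eq. (\ref{general}) & 0.027 & 0.013\\
Filled beam, Eq. (\ref{beam}) & 0.013 & 0.0027\\
Two levels, $q=1/2$, Boltzmann halo & 0.0050 & 0.0011\\
\hline\hline
\end{tabular}
\end{center}
\caption{Loss-limited $T/T_\mathrm{F}$ for $\xi\simeq1$, from the leading-order
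formulas. For the beam we take $u_\mathrm{c}=0.05$ and $0.01$ respectively, so that
$K\simeq4$, and use the exact $v(u_\mathrm{c})$. The last row is (\ref{optimum})
with $\Lambda$ replaced by $2/\sqrt\pi$.}
\end{table}

\section{Sympathetic cooling out of equilibrium and experimental requirements}

Collisions among the fermions are themselves Pauli blocked, so that thermal
equilibrium becomes a stronger assumption as the temperature drops. We now do
without it. Let $f_0$ be the filled Fermi sea, equal to $1$ for $E<0$ and to $0$
otherwise. Then $\chi=|f-f_0|$ counts holes below the rim and particles above it,
and $\Phi=\int g|E|\chi\,\mathrm dE$ is the excitation energy. With $g_\mathrm{c}$
the contribution of the core to $g$, the number of excitations and the entropy per
core atom are
\begin{equation}
\nu_\mathrm{c}=\frac{\int g_\mathrm{c}\chi\,\mathrm dE}
{\int g_\mathrm{c}f\,\mathrm dE},\qquad
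s_\mathrm{c}=\frac{\int g_\mathrm{c}\,s(f)\,\mathrm dE}
{\int g_\mathrm{c}f\,\mathrm dE},
\end{equation}
where $s(f)=-f\ln f-(1-f)\ln(1-f)$. For a degenerate thermal gas both are
proportional to $T/T_\mathrm{F}$. Below, $C$ and $c$ denote positive constants
that depend only on $\xi$ and may change from line to line.

Fix $\kappa\ge1$, and let $\kappa\delta$ be smaller than a constant that depends
only on $\xi$. Let $f$ solve (\ref{kin}), starting from any distribution that
satisfies (\ref{fill}) and has $\Phi\le1$. Then the following bounds hold
throughout the lifetime $0\le t\le1/\Gamma$, except on a set of times of total
duration at most $C/(\kappa\Gamma)$.

\medskip\noindent
(I) \textit{For any collision term $\mathcal C$, a wall at
$u_\mathrm{c}=(\kappa\delta)^{2/3}$ gives}
\begin{equation}
\nu_\mathrm{c}\le C(\kappa\delta)^{2/3},\qquad
s_\mathrm{c}\le C(\kappa\delta)^{2/3}.
\label{resI}
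\end{equation}
\textit{The bound on $\nu_\mathrm{c}$ also holds at every time between
$C/(\kappa\Gamma)$ and $1/\Gamma$.}

\medskip\noindent
(II) \textit{For $\mathcal C=0$, a wall at $u_\mathrm{c}=\kappa\delta$ gives}
\begin{equation}
\nu_\mathrm{c}\le C\kappa\delta,\qquad
s_\mathrm{c}\le C\kappa\delta\ln\frac1{\kappa\delta},\qquad
T/T_\mathrm{F}\le C\sqrt{\kappa\delta}.
\label{resII}
\end{equation}
\textit{Here $T$ is the temperature of an equilibrium core with the same number of
atoms and the same energy, as in \cite{CBC}.}

\medskip
A large constant $\kappa$, independent of $\delta$, makes the exceptional times as
small a fraction of the lifetime as desired. The physical mechanism is that a hole
at a depth $|E|$ below the rim explores a volume proportional to $|E|^{-3/2}$. Each
collision moves it farther into the wings, where the fermions are slow and Pauli
blocking is weak. The holes therefore leave the core instead of piling up at its
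Fermi surface.

The proof has three steps, whose details are given in the Appendix. We introduce
the energy scales
\begin{equation}
\ell(E)=\min\{1+E,\;u_\mathrm{c}+|E|\},\qquad m(E)=u_\mathrm{c}+(-E)_+,
\end{equation}
and define $\varphi$ by $\varphi(0)=0$ and $\varphi'=W\ell^{-3/2}$, with
\begin{equation}
W=\ell^{3/2}\ \text{ in case (I)},\qquad W=m\ \text{ in case (II)}.
\end{equation}
In both cases $W(0)=\kappa\delta$. The last term of (\ref{kin}) vanishes, because
either $\varphi=E$ or $\mathcal C=0$.

First, the heat load is bounded uniformly in $u_\mathrm{c}$. Integrating
(\ref{kin}) in time gives
\begin{equation}
\Phi(t)\le C\quad(\Gamma t\le1),\qquad
\int_0^{1/\Gamma}\gamma(t)D_\varphi\,\mathrm dt\le C.
\label{step1}
\end{equation}
Second, a small cooling rate forces the gas to be close to the Fermi sea. There is
an $\eta>0$, depending only on $\xi$, such that for every distribution obeying
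(\ref{fill})
\begin{equation}
D_\varphi\le\eta W(0)\quad\Longrightarrow\quad
\int gW\chi\,\mathrm dE\le CW(0).
\label{step2}
\end{equation}
By (\ref{step1}), the condition on the left fails for a total time of at most
$C/[\gamma\eta W(0)]=C/(\eta\kappa\Gamma)$. Third, the inequality on the right and
$\Phi\le C$ imply (\ref{resI}) and (\ref{resII}).

Three comments concern the strength of these results.

\textit{a}) The core holds a fraction $q\sim1/\ln(1/\delta)$ of the atoms. By
(\ref{lower}), a stationary thermal gas with this $q$ cannot improve on (I) by more
than a logarithmic factor, in any trap.

\textit{b}) For unequal masses the bounds (II) are optimal in their dependence on
$\delta$. Dividing (\ref{kernel}) by the density of states, a hole of kinetic energy
$\epsilon'\le1$ is refilled at a rate of at most
$\gamma\sqrt{\epsilon'}/(1-\xi)$, whatever the shape of the trap. The probability
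$h$ that a state of the Fermi sea is empty thus obeys
$\dot h\ge\Gamma(1-h)-\gamma h/(1-\xi)$. After a time $1/\gamma$ we have
$h\ge c\,\delta$. For a mostly filled core this implies
$\nu_\mathrm{c}\ge c\,\delta$, $s_\mathrm{c}\ge c\,\delta\ln(1/\delta)$, and
$T/T_\mathrm{F}\ge c\sqrt\delta$.

\textit{c}) The state in (II) is not thermal. If the core is isolated and
interactions are then switched on, its final temperature is given by the last bound
in (\ref{resII}) and not by $s_\mathrm{c}$. We have not evaluated the constants in
(I) and (II), so that our numerical values refer to the thermalized gas only.

We turn to the conditions under which the model may apply. What follows consists of
estimates and is not part of the proof.

The gain is paid for with coolant volume, which grows as $1/\delta$ in case (I) and
as $\delta^{-3/2}$ in case (II). The boson density, and with it the three-body loss
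rate of a fermion, does not have to grow. As an example take $^6$Li at
$T_\mathrm{F}=5~\mu$K, with $w=2~\mu$m, $z_\mathrm{R}=15~\mu$m,
$n_\mathrm{b}=10^{13}$ cm$^{-3}$, and an interspecies scattering length of $4$ nm.
Then $\gamma\simeq240$ s$^{-1}$, and the two columns of Table 2 correspond to
lifetimes of about $4$ s and $40$ s. The containers extend to $4.4$ and $10$
Rayleigh ranges on either side of the focus. They hold about $4\times10^4$ and
$4\times10^5$ bosons. Since each evaporated boson removes an energy of order
$k_\mathrm{B}T$, a comparable number is spent in one lifetime, and long holding
times require replenishment.

Ergodicity requires that the core exchange atoms with the wings. The Gaussian beam is
well suited to this, because its number of open transverse channels at the rim,
$k_\mathrm{F}^2w^2/8$, is the same at every $z$. With one quantum of thermal
conductance per channel \cite{PENDRY}, the heat load produces a difference
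$\Delta(\theta^2)\simeq0.3\,\Gamma z_\mathrm{R}/v_\mathrm{F}$ between core and
wings. In the example this is about a tenth of $\theta^2$ or less. For
$\mathcal C=0$, mixing within each energy shell must be supplied by irregularities
of the potential.

Photon scattering heats each atom in proportion to $u$. Its total power involves the
same integral (\ref{load}) as hole heating, and only increases the effective $\Gamma$
in (\ref{beam}). Finally, the temperature and chemical potential of the bosons, and
any residual gravitational energy across the container, must be small compared with
$k_\mathrm{B}T$. The condition on the chemical potential also avoids the superfluid
suppression of collisions for the slow fermions in the wings \cite{TC}. These
requirements become more severe as $\delta$ decreases.

\section{Conclusions}

The known hole-heating limits of sympathetic cooling belong to box and harmonic
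traps, and can be overcome with the same coolant and the same rates. A
species-selective Gaussian beam filled to its rim separates the region that produces
the heat from the region that hands it to the condensate. For a thermalized gas this
turns the law $T/T_\mathrm{F}\propto\delta^{1/3}$ into $\delta^{2/3}$, which is the
best exponent allowed by any trap that keeps a fixed fraction of the atoms at high
density. The same scaling bounds the entropy of the core for every rate of collisions
among the fermions. Without such collisions the entropy becomes linear in $\delta$,
up to a logarithm. All these statements are proved within the ergodic kinetic model
with an ideal reservoir. Their extension to an interacting coolant, and to a core that
has become superfluid, remains open.

\appendix
\section{Kinetic bounds for a Fermi gas in a filled Gaussian beam}

We write $A\asymp B$ for $cB\le A\le CB$, and assume throughout that $u_\mathrm{c}$
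is small enough.

\paragraph{Volume and density of states.}
From (\ref{vol}) we have $\frac29Z^3\le v\le\frac23Z^3$, and hence
$\mathcal V\asymp[\min\{1,1+E\}/m]^{3/2}$. Since $\ell$ and $m$ have slope at most
one, and $\ell$ does not exceed $1+E$, the functions $\ell$, $m$, $\mathcal V$, and
$W$ vary by bounded factors on each interval $|E-b|\le\ell(b)/2$.

Next, $g=\frac32\int(E+u)_+^{1/2}\mathrm d^3r\asymp\mathcal V\sqrt\ell$. The lower
bound comes from the region where $E+u\ge\ell/2$. For $E\le-1/2$ the upper bound
follows from $E+u\le\ell$. For $E>-1/2$ it follows from
$\sqrt{(E+u)_+}\le\sqrt{E_+}+\sqrt u$ and from
$\int_{u\ge y}\sqrt u\,\mathrm d^3r\le C/y$, which is obtained by summing over the
layers $2^ky\le u<2^{k+1}y$. Up to bounded factors we thus have
\begin{equation}
\begin{array}{c|cccc}
 & \ell & m & g & g\ell\\ \hline
-1<E<-1/2 & 1+E & 1 & \ell^2 & \ell^3\\
-1/2<E<0 & u_\mathrm{c}+|E| & \ell & \ell^{-1} & 1\\
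E>0 & u_\mathrm{c}+E & u_\mathrm{c} & u_\mathrm{c}^{-3/2}\ell^{1/2}
& (\ell/u_\mathrm{c})^{3/2}
\end{array}
\label{tab}
\end{equation}
The core satisfies $g_\mathrm{c}\le g$ and $g_\mathrm{c}\le C\sqrt{1+E}$. Comparison
with (\ref{tab}) gives, for all $E$,
\begin{equation}
g_\mathrm{c}\le C\,m\,g.
\label{gc}
\end{equation}

\paragraph{Heat load.}
Take $\varphi=E$ in (\ref{kin}) and write
$\int\mathcal Nf\,\mathrm dE=\int\mathrm d^3r\int\epsilon^{3/2}f\,\mathrm d\epsilon$.
By (\ref{load}), the range $\epsilon\le2u$ contributes at most
$2^{5/2}(2/5)^2<1$. In the remaining range $\epsilon\le2E$, and the contribution is at
most $4\Phi/3$. Therefore
\begin{equation}
\dot\Phi\le\Gamma(1+4\Phi/3)-\gamma(t)D_E,\qquad D_E\ge0.
\label{Phi}
\end{equation}
This gives $\Phi\le C$ for $\Gamma t\le1$ in both cases. Integration in time then gives
the second part of (\ref{step1}) in case (I).

In case (II), $\varphi'=m\ell^{-3/2}$. In the first row of (\ref{tab}) we have
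$\varphi'\le C\ell^{-3/2}$, $|\varphi|\le C\ell^{-1/2}$, and $\mathcal N\le C\ell^3$.
In the second row $\varphi'\le C\ell^{-1/2}$, $|\varphi|\le C\ell^{1/2}$, and
$\mathcal N\le C\ln(2/\ell)$. The integrals of $g|\varphi|$ and of
$\mathcal N\varphi'$ over $E<0$ are thus bounded. For $E>0$ we have
$\varphi\le2\sqrt{u_\mathrm{c}}$ and $E\varphi'\le\sqrt{u_\mathrm{c}}$. Moreover
$\mathcal N(E)\le\mathcal N(0)+Eg(E)$, because $g$ is increasing. Using (\ref{fill}),
\begin{equation}
\int_0^\infty g\varphi f\,\mathrm dE\le2\sqrt{u_\mathrm{c}}\,\mathcal N(0),\qquad
\int_0^\infty\mathcal N\varphi'f\,\mathrm dE\le3\sqrt{u_\mathrm{c}}\,\mathcal N(0).
\end{equation}
Both are bounded, by (\ref{num}). Hence $0\le\int g\varphi(f-f_0)\,\mathrm dE\le C$,
and the first term on the right of (\ref{kin}) is at most $C\Gamma$. Integration in
time gives (\ref{step1}) in case (II). The divergence of $\varphi$ at $E=-1$ is
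harmless: one may truncate $\varphi$ from below and pass to the limit, since the
integrand of (\ref{D}) is nonnegative.

\paragraph{Distance from the Fermi sea.}
Divide $(-1,\infty)$ into shells $I_j=[E_j,E_{j+1})$, with $j\in\mathbb Z$ and $E_0=0$.
Give each shell the length $\xi\ell/8$, with $\ell$ evaluated at its endpoint nearer to
zero. Two shells meeting at $b$ have lengths $\asymp\ell(b)$ and lie within
$\xi\ell(b)/7$ of $b$. For $E$ in the upper one and $E'$ in the lower one,
$E-(E-E')/\xi\ge b-2\ell(b)/7$. The volume factor in (\ref{D}) is then at least
$c\,\mathcal V(b)$.

Let $f_j$ be the mean of $f$ over $I_j$, and $h_j=1-f_j$. Let
$n_j=\int_{I_j}g\,\mathrm dE\asymp\mathcal V\ell^{3/2}$ and $W_j=W(E_j)$. Since
$0\le f\le1$, for $b=E_{j+1}$ we have
\begin{equation}
\int_{I_{j+1}}(E-b)f\,\mathrm dE\ge\tfrac12|I_{j+1}|^2f_{j+1}^2,\qquad
\int_{I_j}(b-E')(1-f)\,\mathrm dE'\ge\tfrac12|I_j|^2h_j^2.
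\end{equation}
We keep in (\ref{D}) only the collisions between adjacent shells, for which
$\varphi(E)-\varphi(E')\ge cW_j\ell(b)^{-3/2}[(E-b)+(b-E')]$. This gives
\begin{equation}
D_\varphi\ge c\sum_jn_jW_jd_j,\qquad d_j=f_{j+1}h_j(f_{j+1}+h_j).
\label{chain}
\end{equation}

Call a shell \emph{deep} if $1+E_j<u_\mathrm{c}^{1/3}$, and let $J$ be the first shell
that is not deep. For both choices of $W$, Eq. (\ref{tab}) gives
\begin{equation}
\sum_{j<J}n_j\le Cu_\mathrm{c},\qquad\sum_{j<J}n_jW_j\le CW(0),
\label{deep}
\end{equation}
while $W_j\ge cW(0)$ and $n_jW_j\ge cW(0)$ for $j\ge J$. Suppose now that
$D_\varphi\le\eta W(0)$. For $\eta$ small enough, (\ref{chain}) implies
\begin{equation}
\sum_{j\ge J}n_jd_j\le C\eta,\qquad d_j<1/8\quad(j\ge J).
\label{small}
\end{equation}
The definition of $d_j$ also yields
\begin{equation}
h_j\ge\tfrac12\ \Rightarrow\ f_{j+1}\le4d_j,\qquad
f_{j+1}\ge\tfrac12\ \Rightarrow\ h_j\le4d_j.
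\label{prop}
\end{equation}
By (\ref{small}) and (\ref{prop}), a shell $j\ge J$ that is at least half empty is
followed by another such shell. As the number of atoms is finite, there is an index
$k\ge J$ such that $f_j>1/2$ for $J\le j<k$ and $h_j\ge1/2$ for $j\ge k$.

We claim that $k=0$. By (\ref{fill}), the number of holes below the rim equals the
number of particles above it. If $k\le-1$, the shell $I_{-1}$ alone contains at least
$c$ holes, while (\ref{small}) and (\ref{prop}) allow at most $C\eta$ particles. If
$k\ge1$, the shell $I_0$ contains at least $c$ particles, while
(\ref{deep})--(\ref{prop}) allow at most $C(\eta+u_\mathrm{c})$ holes. Both cases are
impossible for small $\eta$ and $u_\mathrm{c}$.

Thus $h_j\le4d_j$ for $J\le j\le-2$, and $f_j\le4d_{j-1}$ for $j\ge1$. By
(\ref{chain}) these shells contribute at most $CD_\varphi$ to
$\int gW\chi\,\mathrm dE$. The deep shells, together with $I_{-1}$ and $I_0$,
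contribute at most $CW(0)$. This proves (\ref{step2}).

\paragraph{Excitations and entropy of the core.}
For $\lambda\ge0$ and $0\le\chi\le1$ we use
\begin{equation}
s(f)=s(\chi)\le\lambda\chi+\exp(-\lambda),\qquad
\chi\le\lambda\chi+\exp(1-\lambda).
\label{gibbs}
\end{equation}
The first inequality holds because the maximum of $s(\chi)-\lambda\chi$ is
$\ln[1+\exp(-\lambda)]$. The second is checked separately for $\lambda\ge1$ and
$\lambda<1$.

In case (I) choose $\lambda=\ell^{3/2}/(m\sqrt{u_\mathrm{c}})$. By (\ref{gc}) and
(\ref{step2}), $\int g_\mathrm{c}\lambda\chi\,\mathrm dE\le Cu_\mathrm{c}$. In the
three rows of (\ref{tab}), $\lambda$ is of order $\ell^{3/2}u_\mathrm{c}^{-1/2}$,
$(\ell/u_\mathrm{c})^{1/2}$, and $(\ell/u_\mathrm{c})^{3/2}$, while $g_\mathrm{c}$ is at
most $C\ell^2$, $C$, and $C\sqrt{1+E}$. Each row therefore contributes at most
$Cu_\mathrm{c}$ to $\int g_\mathrm{c}\exp(-\lambda)\,\mathrm dE$. By (\ref{gibbs}), the
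number of excitations and the entropy of the core are at most $Cu_\mathrm{c}$. The core
then contains at least
$\int g_\mathrm{c}f_0\,\mathrm dE-Cu_\mathrm{c}\ge c$ atoms, and (\ref{resI}) follows.

For the statement valid at every time, note that $|E|\le CW/\sqrt{u_\mathrm{c}}$ outside
the deep shells. By (\ref{step2}) and (\ref{deep}), the condition $D_E\le\eta W(0)$ then
implies $\Phi\le C_1u_\mathrm{c}$ for some constant $C_1$. Whenever
$\Phi>C_1u_\mathrm{c}$, Eq. (\ref{Phi}) thus gives $\dot\Phi\le\Gamma(C-c\kappa)$. For
large $\kappa$, the energy falls to $C_1u_\mathrm{c}$ within a time $C/(\kappa\Gamma)$
and cannot exceed this value again. For smaller $\kappa$ the statement is empty.
Splitting the integral at $|E|=u_\mathrm{c}$, we obtain
$\int g_\mathrm{c}\chi\,\mathrm dE\le C\int gm\chi\,\mathrm dE\le C(u_\mathrm{c}+\Phi)$,
as required.

In case (II), Eqs. (\ref{gc}) and (\ref{step2}) give directly
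$\int g_\mathrm{c}\chi\,\mathrm dE\le Cu_\mathrm{c}$. Since
$g_\mathrm{c}\le Cu_\mathrm{c}g$ for $E>0$, and $\Phi\le C$, we also have
\begin{equation}
\int g_\mathrm{c}|E|\chi\,\mathrm dE\le Cu_\mathrm{c}.
\label{Ecore}
\end{equation}
The choice $\lambda=\ln(1/u_\mathrm{c})+E_+$ in (\ref{gibbs}) now bounds the entropy by
$Cu_\mathrm{c}\ln(1/u_\mathrm{c})$. Finally, $f_0$ minimizes
$\int g_\mathrm{c}Ef\,\mathrm dE$ over all distributions. The left side of (\ref{Ecore})
is therefore an upper bound on the energy of the core above its ground state at the same
atom number. In equilibrium this energy is of order $(T/T_\mathrm{F})^2$, by the
Sommerfeld expansion, which completes the proof of (\ref{resII}).

\end{document}
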